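\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cv}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Frequency combs in arbitrarily long waveguides]
{On the global dynamics of Kerr frequency combs in the Lugiato-Lefever model of arbitrarily long optical waveguides}
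\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35Q55, 35B41; Secondary 35B45, 37K15}
\keywords{Lugiato-Lefever, Kerr frequency combs, global attractor, extensivity, global stability}

\begin{abstract}
We study all solutions of the Lugiato-Lefever equation, of any size and on waveguides of any length. For arbitrary damping and pumping, the global attractor is bounded in every $C^k$ norm, independently of the length and of the detuning. Its dimension grows at most linearly with the length, and exactly linearly when a constant state is modulationally unstable. On the whole line, large non-decaying data from a class containing all Gevrey classes give global solutions, which eventually obey the same bounds. We also find when no comb can be generated. For normal dispersion, a constant state attracts every solution if and only if it is the only constant state. For anomalous dispersion and weak pumping, we determine the critical ratio of damping to pumping within a factor of two, uniformly in the length.
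\end{abstract}

\maketitle

\section{Introduction}

A Kerr microresonator that is pumped by one laser line may respond with a whole comb of equally spaced lines. The standard model for this effect, see \cite{LL,CM}, is the Lugiato-Lefever equation
\begin{equation}\label{LL}
iu_t+u_{xx}-\om u+2\si|u|^2u=-i\al u-h,\qquad t\geq0,\ -T\leq x\leq T,
\end{equation}
with periodic boundary conditions. Here $\al>0$ is the damping, $h>0$ the pumping and $\om\in\R$ the detuning. The dispersion is anomalous if $\si=1$ and normal if $\si=-1$.

Hakkaev, Stanislavova and Stefanov \cite{HSS} took $\si=\om=1$ and $\al=\al_0h$ with $h$ small. They constructed spectrally stable combs near the dnoidal wave $\vp_0$ of the cubic NLS, provided that $\al_0<\langle1,\vp_0\rangle/\|\vp_0\|^2$. This threshold tends to $\pi/2$ as $T\to\infty$, the value known from soliton perturbation theory \cite{BS}. Other stable combs are found near the Turing instability \cite{MOT,DH} and near NLS solitons \cite{Be,BdR}. Nonlinear stability has been proved against co-periodic perturbations \cite{SS}, localized ones \cite{HJPR}, and sums of the two \cite{Al}.

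These results describe neighborhoods of particular waves. Combs, however, are generated far from such neighborhoods, typically out of a chaotic state and in a resonator much longer than one pulse. Simulations indicate that this chaos is extensive, that is, its dimension is proportional to the length \cite{Liu}. The known global results deteriorate as $T\to\infty$. This is so for the bounds on the attractor and on its dimension \cite{Gh}, and for the a priori bounds and non-existence theorems for steady states of Mandel and Reichel \cite{MR}.

For parabolic and damped wave equations, bounds independent of the domain come from weighted energy estimates \cite{CE,MZ}. These do not close for \eqref{LL}, which has neither smoothing nor finite speed of propagation. Even for the conservative NLS, global existence for general smooth bounded data was obtained only recently, by Kotani, Wang, Xu and Zhang \cite{KWXZ}; see \cite{DSS} for the problem. Their bounds are for finite times and use the integrable structure, which damping and pumping destroy.

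Our aim is a global theory for \eqref{LL} that is uniform in $T$. We ask how large and how broad a comb can be, how many degrees of freedom it can have, and for which parameters a comb can be generated at all.

\subsection{Constant states and the global attractor}
The constant solutions $c$ of \eqref{LL} correspond one to one, through $\varrho=2|c|^2$, to the real roots of
\begin{equation}\label{cubic}
\varrho\big((\varrho-\si\om)^2+\al^2\big)=2h^2.
\end{equation}
The linearization at $c$ has the eigenvalues $-\al\pm\sqrt{4|c|^4-(k^2+\om-4\si|c|^2)^2}$ at the wave number $k$. We call $c$ \emph{modulationally unstable} if one of them is positive for some $k\in\R$.

We use the following known facts \cite{Gh,Wa,Go}. Equation \eqref{LL} is globally well-posed in $H^m_{per}[-T,T]$, $m\geq1$. In $H^1_{per}$ it has a compact global attractor $\ca_T$, which consists of the bounded complete trajectories. The set $\ca_T$ is bounded in every $H^m_{per}$, with bounds that depend on $T$.

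The mass balance gives $\|u\|_{L^2}^2\leq2Th^2/\al^2$ on $\ca_T$. This would allow all the mass to gather in one soliton, of amplitude $Th^2/\al^2$. We will show that this does not happen.

\subsection{Main results}
Call a sequence $(B_k)_{k\geq0}$ \emph{moderate} if $B_k\leq\exp(C(k+1)^C)$ for some $C$. Call a smooth function $g$ moderate if the sequence $\|\p_x^kg\|_{L^\infty}$ is moderate. Every Gevrey class consists of moderate functions.

\begin{theorem}\label{t1}
Let $\al,h>0$. There is a moderate sequence $K_k=K_k(\al,h)$ such that, for all $T>0$, $\om\in\R$ and $\si=\pm1$,
$$
\sup_{u\in\ca_T}\|\p_x^ku\|_{L^\infty}\leq K_k,\qquad k=0,1,2,\ldots
$$
In particular, every $H^1$ solution of \eqref{LL} satisfies $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}\leq K_0$.
\end{theorem}

\begin{theorem}\label{t2}
The fractal dimension of $\ca_T$ in $H^1_{per}$ is at most $C(1+T)$, where $C=C(\al,h,\om)$. If some constant solution is modulationally unstable, then
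$$
C^{-1}T\leq\dim\ca_T\leq CT\qquad\text{for all large }T.
$$
\end{theorem}

\begin{theorem}\label{t3}
Consider \eqref{LL} on $\R$, with moderate initial data of any size. There is a global smooth solution, unique among the classical solutions for which $u$ and $u_x$ are bounded on finite time intervals. It is moderate on $\R\times[0,\infty)$, and
$$
\limsup_{t\to\infty}\|\p_x^ku(t)\|_{L^\infty(\R)}\leq K_k(\al,h),\qquad k=0,1,2,\ldots
$$
\end{theorem}

{\bf Remarks:}
\begin{enumerate}
\item Theorem \ref{t1} covers steady, traveling, breathing and chaotic combs. It limits the height of rogue waves. It also limits the bandwidth, since the line with wave number $\xi$ has amplitude at most $K_k|\xi|^{-k}$. To our knowledge, such bounds are new even for steady states.
\item The lower bound in Theorem \ref{t2} applies when $\si=\om=1$, $\al_0<\sqrt2$ and $h$ is small, because there is then a constant solution with $|c|^2$ close to $1/2$.
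\item Proposition \ref{core} below also allows pumps that depend on $x$ and $t$, and hence detuning sweeps.
\item The proof uses compactness and gives no value for $K_0$. On the line, it does not cover data of finite smoothness.
\end{enumerate}

The last result concerns the threshold for the generation of combs.

\begin{theorem}\label{t4}
Let $c$ be a constant solution of \eqref{LL}, let $r=|c|$, and let $T>0$ be arbitrary.
\begin{itemize}
\item[(a)] Let $\si=1$ and $\om>4r^2$. Put $\nu=\sqrt{\om/2-2r^2}$ and assume that
$$
\gamma:=\al-4r\nu-14r^2-2r(\al+2r^2)/\nu>0.
$$
Then $2r<\nu$, and every $H^1$ solution satisfies
$$
\|u(t)-c\|_{L^2}^2\leq\frac{\nu+2r}{\nu-2r}\,e^{-\gamma t}\,\|u(0)-c\|_{L^2}^2.
$$
\item[(b)] Let $\si=-1$. Every $H^1$ solution converges to $c$ if and only if $c$ is the only constant solution. In that case, unless \eqref{cubic} has a triple root, the convergence in $H^1$ is exponential, at a rate independent of $T$.
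\end{itemize}
\end{theorem}

{\bf Remarks:}
\begin{enumerate}
\item Take $\si=\om=1$ and $\al=\al_0h$. The small constant solution has $r=h+O(h^3)$, so $\gamma=(\al_0-2\sqrt2)h+O(h^2)$. Hence, for $\al_0>2\sqrt2$ and $h<h_0(\al_0)$, there is no comb of any kind, whatever the period. For $\al_0<\sqrt2$ there are three constant solutions, and for $\al_0<\pi/2$ and large $T$ there are the combs of \cite{HSS}. We do not settle the range $\pi/2\leq\al_0\leq2\sqrt2$.
\item Part (b) shows that dark pulses \cite{PKGG}, and all other combs with normal dispersion, are confined to the region where constant states coexist.
\end{enumerate}

\section{Preliminaries}

\subsection{The Lax pair and the conservation laws}
The material here is classical \cite{ZS,FT}. For $\ze\in\mathbf C$, put
$$
X=\begin{pmatrix}\ze/2&U\\-\si\bar U&-\ze/2\end{pmatrix},\qquad
Y=i\begin{pmatrix}\ze^2/2+\si|U|^2&\ze U+U_x\\ \si(\bar U_x-\ze\bar U)&-\ze^2/2-\si|U|^2\end{pmatrix}.
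$$
Let $\Psi(x,y)$ solve $\p_x\Psi=X(x)\Psi$, $\Psi(y,y)=I$. If $U_t=i(U_{xx}+2\si|U|^2U)+g$, then $X_t-Y_x+[X,Y]=G$, where $G=\left(\begin{smallmatrix}0&g\\-\si\bar g&0\end{smallmatrix}\right)$. Hence
\begin{equation}\label{Psit}
\p_t\Psi=Y(x)\Psi-\Psi Y(y)+\int_y^x\Psi(x,z)G(z)\Psi(z,y)\,dz.
\end{equation}

Define $z_1=\bar U$ and $z_{n+1}=-\p_xz_n+\si U\sum_{j=1}^{n-1}z_jz_{n-j}$. When $g=0$, one has $\p_t(Uz_n)=i\p_x(Uz_{n+1}+U_xz_n)$. Thus
\begin{equation}\label{ek}
e_k=(-1)^k\Re(Uz_{2k+1})\quad\text{satisfies}\quad\p_te_k+\p_xJ_k=0,
\end{equation}
with a differential polynomial $J_k$.

The \emph{order} of a monomial in $U$, $\bar U$ and their derivatives is its total number of derivatives. By induction, the absolute values of the coefficients of $z_n$ add up to at most $n!$. The quadratic part of $e_k$ is $(-1)^k\Re(U\p_x^{2k}\bar U)$, and its other monomials have at least four factors and order at most $2k-2$. The quadratic monomials of $J_k$ have order $2k+1$, and the others have order at most $2k-1$.

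\subsection{Spectral properties}
In this subsection $\si=1$, and $q\in L^\infty(\R)$ takes the place of $U$. We call $\ze$, with $\Re\ze>0$, an \emph{eigenvalue of $q$} if $\psi'=X\psi$ has a non-zero bounded solution on $\R$. For $x\geq y$, put $A(x,y)=e^{-\ze(x-y)/2}\Psi(x,y)$. Then
\begin{equation}\label{A}
\p_xA=\begin{pmatrix}0&q\\-\bar q&-\ze\end{pmatrix}A,\qquad\text{and so}\qquad\|A(x,y)\|\leq1.
\end{equation}
The eigenvalues of $q\mathbf 1_{[y,x]}$ are the zeros of $\ze\mapsto A_{11}(x,y)$.

\begin{lemma}\label{spec}\
\begin{itemize}
\item[(i)] If $\ze$ is an eigenvalue of $q$, then $\Re\ze\leq2\|q\|_{L^\infty}$. Also, $\la\ze+ik$ is an eigenvalue of $\la e^{i(kx+\beta)}q(\la x)$, for $\la>0$ and $k,\beta\in\R$.
\item[(ii)] Let $q_n$ be uniformly bounded, uniformly Lipschitz on an interval $I_n\subset\R$, and zero outside $I_n$. Let $\ze_n$ be an eigenvalue of $q_n$, with $\inf\Re\ze_n>0$. Then, along a subsequence, $\ze_n\to\ze$, and suitable translates of $q_n$ converge weak-$*$ to a function with the eigenvalue $\ze$.
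\item[(iii)] If $\ze$ is an eigenvalue of $q$, then $\|A(D,-D)\|\to0$ as $D\to\infty$.
\item[(iv)] If $q\in\bigcap_mH^m(\R)$ has no eigenvalue, then $\int|q_x|^2-|q|^4\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Solving the two equations from $+\infty$ and from $-\infty$ shows that each of $\|\psi_1\|_\infty$, $\|\psi_2\|_\infty$ is at most $2\|q\|_\infty/\Re\ze$ times the other. The second claim follows by replacing $\psi$ with $\mathrm{diag}(e^{i(kx+\beta)/2},e^{-i(kx+\beta)/2})\psi(\la x)$.

(ii) Normalize and translate so that $\sup|\psi_n|=1$ and $|\psi_n(0)|\geq1/2$. If $k_n=\Im\ze_n$ is bounded, the claim follows from the Arzel\`a-Ascoli theorem. If $|k_n|\to\infty$ along a subsequence, apply the same argument to $e^{-ik_nx}q_n$. These functions tend weak-$*$ to zero, so the zero function would have an eigenvalue, contrary to (i).

(iii) The matrices $\Psi(\pm D,0)$ have determinant one and norm at most $e^{D\Re\ze/2}$. In an orthonormal basis whose first vector is parallel to $\psi(0)$, their first columns are bounded in $D$. By Cramer's rule, $\Psi(D,-D)=\Psi(D,0)\Psi(-D,0)^{-1}=O(e^{D\Re\ze/2})$. Multiply by $e^{-\ze D}$.

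(iv) A function $q\in C_c^\infty$ has finitely many eigenvalues $\ka_j+ik_j$, counted with multiplicity. The trace formulas \cite{ZS,FT} state that, for a measure $dm\geq0$ on $\R$,
$$
\int|q|^2=2\sum\ka_j+\int dm,\qquad
\int|q_x|^2-|q|^4=\sum\Big(2\ka_jk_j^2-\frac23\ka_j^3\Big)+\int k^2dm(k).
$$
Hence $\int|q_x|^2-|q|^4\geq-\frac13\max_j\ka_j^2\int|q|^2$. Apply this to smooth truncations $q_n\to q$. Any limit of their translates is zero or a translate of $q$. So $\max_j\ka_j\to0$, by (ii).
\end{proof}

\section{The construction of the uniform bounds}

We work with solutions, for $x\in\R$ and $t\leq0$, of
\begin{equation}\label{gen}
u_t=i(u_{xx}+2\si|u|^2u)-\al u+f(x,t).
\end{equation}
The force is smooth in $x$ and piecewise continuous in $t$. We call $u$ \emph{admissible} if each $\p_x^ku$ is bounded on $\R\times(-\infty,0]$, and if $u$ is either moderate on this set or periodic in $x$.

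\begin{proposition}\label{core}
Let $\al>0$ and let $(B_k)$ be moderate. There is a moderate sequence $(K_k)$, depending only on $\al$ and $(B_k)$, with the following property. If $\|\p_x^kf\|_\infty\leq B_k$ for all $k$ and $u$ is an admissible solution of \eqref{gen}, then $\|\p_x^ku\|_\infty\leq K_k$ for all $k$.
\end{proposition}

By scaling, we may take $\al=1$. If $N\geq1$ and $|u|\leq N$, put $U(x,t)=N^{-1}u(x/N,t/N^2)$ and $\ve=N^{-2}$. After renaming the force,
\begin{equation}\label{U}
U_t=i(U_{xx}+2\si|U|^2U)-\ve U+f,\qquad|U|\leq1,\qquad|\p_x^kf|\leq B_k\ve^{(3+k)/2}.
\end{equation}
Throughout, $\theta_0$ is a fixed moderate cutoff, with $0\leq\theta_0\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

\subsection{Large solutions: an informal analysis}
We must show that $U$ is small when $\ve$ is small. The first step is to prove that a window of length $1/\ve$ carries a bounded amount of mass. Locally, $U$ then resembles an $L^2$ solution of the NLS.

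Perturbation theory \cite{KN} predicts that the amplitude of a soliton decays like $e^{-2\ve t}$. The largest soliton would therefore have been larger in the past, which is absurd. We make this rigorous, with collisions and multiple eigenvalues allowed, by using the pseudo-conformal transformation to remove the damping to first order. The use of the scattering coefficient for a priori estimates is in the spirit of \cite{KVZ}.

Without solitons, $U$ disperses and loses its kinetic energy. This alone is not enough, since mass at zero frequency can still focus; compare the rogue waves of infinite order in \cite{BLM}. However, such mass cannot travel across a window, and the force is too weak to produce it on the spot.

\subsection{Estimates on windows of length $1/\ve$}
For $R\geq1$ and $x_0\in\R$, put
$$
\vp(x)=\sech\frac{\ve(x-x_0)}R,\qquad E_k=\sum_{j=0}^k\int\vp\,|\p_x^jU|^2dx,\qquad\ce_k(R)=\sup_{t\leq0,\,x_0\in\R}E_k,
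$$
and $E_{-1}=0$. Cauchy's estimates give $|\p_x^j\vp|\leq Cj!\,(\ve/R)^j\vp$. Also,
\begin{equation}\label{comp}
\ce_k(1)\leq\ce_k(R)\leq CR\,\ce_k(1).
\end{equation}
In this subsection, $C_k\geq1$ denotes various moderate sequences that depend only on $(B_k)$. Note that products, partial products $\prod_{j\leq k}C_j$ and subsequences such as $C_{4k+4}$ are again moderate.

\begin{lemma}\label{window}
Let $0<\ve\leq1$ and let $U$ be an admissible solution of \eqref{U}. Then $\ce_k(R)\leq C_kR$ for all $k\geq0$ and $R\geq1$.
\end{lemma}

\begin{proof}
We use Lemma \ref{multi} of the Appendix. It bounds the weighted integral of a monomial of order at most $2l$ by $C_kE_l$, and that of a quadratic monomial of order at most $2l+1$ by $C_k(E_lE_{l+1})^{1/2}$.

Put $G_k=\int\vp e_k$. Integrating the quadratic part by parts $k$ times gives
\begin{equation}\label{Gk}
\Big|G_k-\int\vp|\p_x^kU|^2\Big|\leq C_k(E_kE_{k-1})^{1/2}.
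\end{equation}
By \eqref{ek}, $\dot G_k=\int\vp'J_k+\int\vp\,de_k(U)[-\ve U+f]$. We estimate the three contributions.
\begin{itemize}
\item The flux is at most $C_k\ve R^{-1}(E_kE_{k+1})^{1/2}$.
\item The damping multiplies each monomial by $-\ve$ times its number of factors. It contributes $-2\ve G_k+O(C_k\ve E_{k-1})$.
\item In the terms with $f$ that are linear in $U$, move all derivatives off $U$. They are at most $C_k\ve^{3/2}\int\vp|U|\leq C_k\ve(RE_0)^{1/2}$. In the other terms, absorb the derivative of $f$ into the weight. They are at most $C_k\ve^{3/2}E_{k-1}$.
\end{itemize}
Since $G_k$ is bounded for $t\leq0$, we have $\sup|G_k|\leq(2\ve)^{-1}\sup|\dot G_k+2\ve G_k|$. Together with \eqref{Gk}, this yields
$$
\ce_k(R)\leq C_k\big(\ce_{k-1}(R)+R^{-2}\ce_{k+1}(R)+R\big).
$$
With this $C_k$, define the moderate sequence $R_{-1}=0$, $R_k=2C_k(R_{k-1}+1)$. By induction on $k$,
\begin{equation}\label{hier}
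\ce_k(R)\leq R_k\big(R^{-2}\ce_{k+1}(R)+R\big)\qquad\text{for }R\geq R_k.
\end{equation}
Indeed, the term $C_kR_{k-1}R^{-2}\ce_k$ produced by the previous step is at most $\ce_k/2$.

Each inequality \eqref{hier} loses a derivative. We close the whole family at $k=\infty$. Put $y_k=1+\ce_k(1)$ and choose $R=R_ky_{k+1}^{1/2}$. Then \eqref{comp} and \eqref{hier} give $y_k\leq C_ky_{k+1}^{1/2}$, and so
\begin{equation}\label{iter}
\log y_k\leq\sum_{j=0}^{n-1}2^{-j}\log C_{k+j}+2^{-n}\log y_{k+n}.
\end{equation}
The sequence $(y_k)$ is moderate, with constants that may depend on $U$ and $\ve$. This is clear if $U$ is moderate. If $U$ has period $L$, divide \eqref{hier} by $R$ and let $R\to\infty$. By \eqref{comp}, this gives $\pi\sup_t\|U\|_{H^k(0,L)}^2\leq\ve LR_k$, so $U$ is moderate here too.

Thus the last term of \eqref{iter} tends to zero as $n\to\infty$. The sum is at most $C(k+1)^C$, with $C$ depending only on $(B_k)$. The lemma follows from \eqref{comp}.
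\end{proof}

\subsection{Tracking the eigenvalues}
Fix $\si$ and a sequence $U_n$ of admissible solutions of \eqref{U}, with $\ve_n\to0$. We usually drop the index $n$, and constants do not depend on it. By Lemma \ref{window},
\begin{equation}\label{bd}
|\p_x^kU|\leq C_k,\qquad\int_{|x-x_0|\leq4/\ve}|\p_x^kU|^2dx\leq C_k.
\end{equation}
It follows that, for $\eta>0$, the part of the set $\{|U(\cdot,t)|>\eta\}$ that lies in such a window is covered by $C(\eta)$ unit intervals.

We will need the first three balance laws. Put $\rho=|U|^2$, $p=\Im(\bar UU_x)$ and $e=|U_x|^2-\si\rho^2$. Then
\begin{align}
\rho_t+2p_x&=-2\ve\rho+2\Re(\bar Uf),\label{mass}\\
p_t+\big(2|U_x|^2-\si\rho^2-\tfrac12\rho_{xx}\big)_x&=-2\ve p+\Im(\bar fU_x+\bar Uf_x),\label{mom}\\
e_t+J_x&=-2\ve e+2\ve\si\rho^2+2\Re(\bar U_xf_x-2\si\rho\bar Uf),\label{en}
\end{align}
where $|J|\leq2|U_x|(|U_{xx}|+2|U|)$.

A \emph{profile} is a $C^\infty_{loc}$ limit of $U_n(x_n+\cdot,t_n)$ along a subsequence, for some $x_n\in\R$ and $t_n\leq0$. The set $\cp$ of profiles is invariant under translations, compact in $C^\infty_{loc}$, and bounded in every $H^k(\R)$.

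\begin{lemma}\label{noeig}
If $\si=1$, no profile has an eigenvalue.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $\ka_*\in(0,2]$ be the supremum of the real parts of all eigenvalues of all profiles. By Lemma \ref{spec}(ii), it is attained by an eigenvalue $\ze_*$ of some $q\in\cp$. After translating in $x$ and $t$ and passing to a subsequence, $U_n(\cdot,0)\to q$. The profiles of the new sequence still belong to $\cp$. Put $\ka=\ka_*/2$ and $\eta=\ka/4$. Below, $|\ze-\ze_*|\leq\ka$, so that $\Re\ze\geq\ka$.

\emph{Step 1: two quiet zones.} There are $\de,\tau_0>0$, independent of $n$, and points $X_\pm$ with $\pm X_\pm\in[1,2]$, such that
\begin{equation}\label{quiet}
|U(x,t)|\leq\eta\qquad\text{for }|\ve x-X_\pm|\leq3\de,\quad-\tau_0\leq\ve t\leq0.
\end{equation}
Indeed, by \eqref{bd} and the pigeonhole principle, we can choose $X_\pm$ so that the mass of $U(\cdot,0)$ in $|\ve x-X_\pm|\leq8\de$ is $O(\de)$. By \eqref{mass}, the integral $\int\theta_0((\ve x-X_\pm)/4\de)\rho\,dx$ changes at a rate $O(\ve/\de)$. Choose $\de\leq1/2$ small and then $\tau_0\leq\de/6$ small. Since $U_x$ is bounded, small mass implies \eqref{quiet}.

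\emph{Step 2: removing the damping.} For $-\tau_0\leq\ve t\leq0$, put
$$
\la=1+2\ve t,\qquad s=t/\la,\qquad W(y,s)=\la e^{-i\ve\la y^2/2}U(\la y,t).
$$
The variable $s$ ranges over an interval $[s_0,0]$, with $|s_0|\leq2\tau_0/\ve$. A direct computation gives
$$
W_s=i(W_{yy}+2|W|^2W)+g_1+g_2,\qquad g_1=\ve\la(1-\la)W,\qquad|g_2|\leq C\ve^{3/2}.
$$
The gain is that $|g_1|\leq2\ve|\ve t|\,|W|$. On $|\ve y|\leq4$, the functions $W$ and $W_y$ are bounded in $L^2\cap L^\infty$. Also, $|W|\leq\eta$ for $|\ve y-X_\pm|\leq2\de$.

Put $D=\ve^{-1/4}$ and
$$
\Gamma(y,s)=\int_{y-D}^{y+D}e^{-\ka|y-z|}|W(z,s)|\,dz,\qquad\Xi=|W|^2+|W_y|^2+\Gamma^2.
$$
Then $\int_{|\ve y|\leq3}\Xi\,dy\leq C$ for each $s$. By Fubini's theorem, there are points $y_\pm$ with $|\ve y_\pm-X_\pm|\leq\de$ and
\begin{equation}\label{Xi}
\int_{s_0}^0\Xi(y_\pm,s)\,ds\leq C.
\end{equation}

\emph{Step 3: the scattering coefficient.} Let $A$ be the matrix \eqref{A} for $W(\cdot,s)$, and let $a(\ze,s)=A_{11}(y_+,y_-)$. For $z\in[y_-,y_+]$, let $m(z)$ be the first column of $A(z,y_-)$ and $l(z)$ the first row of $A(y_+,z)$. Then $|m|,|l|\leq1$ and $a=l_1m_1+l_2m_2$. By \eqref{A},
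$$
m_1'=Wm_2,\qquad m_2'=-\ze m_2-\bar Wm_1.
$$
The row $l$ solves the same system, with $z$ reversed and $W$ replaced by $-\bar W$. In particular, $m_2$ and $l_2$ are bounded in $L^2(y_-,y_+)$ by $C/\Re\ze$. Formula \eqref{Psit}, with $g=g_1+g_2$, gives
\begin{equation}\label{as}
\begin{split}
a_s={}&i\big(|W(y_+)|^2-|W(y_-)|^2\big)a+Y_{12}(y_+)m_2(y_+)-l_2(y_-)Y_{21}(y_-)\\
&+\int_{y_-}^{y_+}(l_1m_2\,g-l_2m_1\,\bar g)\,dz.
\end{split}
\end{equation}
The contribution of $g_1$ is $O(\ve|\ve t|)$. We show that the rest is a multiple of $a$, up to a small error.

Suppose that $|W|\leq\eta$ on $[z-D,z]\subset[y_-,y_+]$. On this interval, solve
$$
\mu'=-\ze\mu-\bar W-W\mu^2,\qquad\mu(z-D)=0.
$$
Since $\eta=\ka/4$, the solution stays in the disc $|\mu|\leq1/2$. It is holomorphic in $\ze$, and $|\mu(z)|\leq2\Gamma(z)$. The difference $d=m_2-\mu m_1$ solves $d'=-(\ze+W\mu)d$. Hence
$$
m_2(z)=\mu(z)m_1(z)+O(e^{-\ka D/2}).
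$$
In the same way, if $|W|\leq\eta$ on $[z,z+D]\subset[y_-,y_+]$, then $l_2(z)=\tilde\mu(z)l_1(z)+O(e^{-\ka D/2})$, and $\tilde\mu$ has the same properties as $\mu$.

The first formula applies at $z=y_+$, where $m_1=a$. The second applies at $z=y_-$, where $l_1=a$. This takes care of the boundary terms in \eqref{as}.

Both formulas apply for all $z\in[y_-,y_+]$ outside a set of measure $O(D)$. For these $z$,
$$
l_1m_2=\frac{\mu}{1+\mu\tilde\mu}\,a+O(e^{-\ka D/2}),\qquad
l_2m_1=\frac{\tilde\mu}{1+\mu\tilde\mu}\,a+O(e^{-\ka D/2}).
$$
We have $\int_{y_-}^{y_+}\Gamma|g_2|\leq C\ve^{-1/2}\ve^{3/2}$, and the exceptional set contributes $O(D\ve^{3/2})$ to the term with $g_2$. Altogether,
$$
a_s=\beta(\ze,s)\,a+O(\ve|\ve t|+\ve^{5/4}),\qquad|\beta|\leq C\big(\Xi(y_+,s)+\Xi(y_-,s)+\ve\big),
$$
where $\beta$ is holomorphic in $\ze$.

Fix $\tau\in(0,\tau_0]$ and let $s_\tau$ correspond to $\ve t=-\tau$. Put $b_n(\ze)=a(\ze,s_\tau)\exp\int_{s_\tau}^0\beta\,ds$. This function is holomorphic and has the same zeros as $a(\cdot,s_\tau)$. By \eqref{Xi},
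\begin{equation}\label{bn}
b_n(\ze)=a(\ze,0)+O(\tau^2+\ve^{1/4}),
\end{equation}
with a constant independent of $n$ and $\tau$.

\emph{Step 4: the zeros.} Since $|a|\leq1$, a subsequence of $a(\cdot,0)$ converges locally uniformly in $\Re\ze>0$, to a function $a_\infty$. The bound $|a-1|=|\int Wm_2|\leq C/\Re\ze$ shows that $a_\infty\not\equiv0$. For each fixed $D'$ and large $n$, we have $|a|\leq\|A(D',-D')\|$. Since $W(\cdot,0)\to q$ locally, Lemma \ref{spec}(iii) gives $a_\infty(\ze_*)=0$.

Let $d_*$ be the multiplicity of this zero. Take a closed disc $\Delta$ centered at $\ze_*$, of radius at most $\ka$, that contains no other zero. For small $\tau$ and large $n$, Rouch\'e's theorem and \eqref{bn} show that $b_n$ has $d_*$ zeros $\ze_j$ in $\Delta$, and
$$
\sum_{j=1}^{d_*}(\ze_j-\ze_*)=-\frac1{2\pi i}\oint_{\p\Delta}\log\frac{b_n}{a_\infty}\,d\ze=O(\tau^2)+o(1).
$$
So $W(\cdot,s_\tau)\mathbf 1_{[y_-,y_+]}$ has an eigenvalue in $\Delta$ with real part at least $\ka_*-C\tau^2-o(1)$. By Lemma \ref{spec}(ii), a limit $\tilde q$ of its translates by points $y_n$ has an eigenvalue in $\Delta$ with real part at least $\ka_*-C\tau^2$.

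If $y_n$ stays within a bounded distance of the complement of $[y_-,y_+]$, then $|\tilde q|\leq\eta$. This contradicts Lemma \ref{spec}(i), because $2\eta<\ka$. Otherwise, along a subsequence, the quadratic phase in $W$ becomes linear near $y_n$. Then $\tilde q(y)=\la e^{i(ky+k')}q'(\la y)$, with $q'\in\cp$, $k,k'\in\R$ and $\la=1-2\tau$. Lemma \ref{spec}(i) and the definition of $\ka_*$ give
$$
\ka_*-C\tau^2\leq(1-2\tau)\ka_*.
$$
This is false for small $\tau$.
\end{proof}

\subsection{Dispersion in the absence of eigenvalues}
We use the one-dimensional interaction Morawetz identity \cite{PV}, localized as in Dodson and Murphy \cite{DM}. Lemma \ref{noeig} replaces the size condition that is usually imposed in the focusing case.

\begin{lemma}\label{disp}
For $\si=\pm1$ and each fixed $R\geq1$,
$$
\lim_{n\to\infty}\ \sup_{t\leq0,\,x_0\in\R}\ \ve\int_{t-1/\ve}^t\int\vp\,\rho^2\,dx\,dt'=0.
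$$
\end{lemma}

\begin{proof}
Put $\theta(x)=\theta_0(\ve(x-x_0))$, $\ell=\ve^{-1/2}$ and $\chi(x)=(1-|x|/\ell)_+$. With $I_s=[s,s+\ell]$, we have $\chi(x-y)=\ell^{-1}\int\mathbf 1_{I_s}(x)\mathbf 1_{I_s}(y)\,ds$. Define
$$
\mathcal I=\iint\Big(\int_0^{x-y}\chi\Big)(\theta p)(x)\,(\theta\rho)(y)\,dx\,dy=O(\ell).
$$
Differentiate $\mathcal I$ using \eqref{mass} and \eqref{mom}. By \eqref{bd}, the terms with $\theta'$, with the damping or with the force are $O(\ve\ell)$. The term with $\rho_{xx}$ is $O(1/\ell)$, after one more integration by parts. What remains is
$$
\iint\chi(x-y)\theta(x)\theta(y)\Big[(2|U_x|^2-\si\rho^2)(x)\rho(y)-2p(x)p(y)\Big]dx\,dy.
$$
For a set $S$, introduce the symmetric matrix
$$
\sH(S)=\int_S\theta\begin{pmatrix}\rho&p\\p&|U_x|^2-\max(\si,0)\rho^2\end{pmatrix}dx.
$$
Then, for both signs of $\si$,
\begin{equation}\label{mor}
\dot{\mathcal I}=\iint\chi(x-y)(\theta\rho^2)(x)(\theta\rho)(y)\,dx\,dy+\frac2\ell\int\det\sH(I_s)\,ds+O(\ve^{1/2}).
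\end{equation}
We claim that
\begin{equation}\label{det}
\liminf_{n\to\infty}\ \inf_{t,\,x_0}\ \frac1\ell\int\det\sH(I_s)\,ds\geq0.
\end{equation}
For $\si=-1$ this is clear, since $p^2\leq\rho|U_x|^2$.

Let $\si=1$. Take any sequences of times $t$ and centers $x_0$, and fix $\eta>0$. Along a subsequence, there are points $x_n^1,\ldots,x_n^L$, with mutual distances tending to infinity, that have two properties. First, $U_n(x_n^j+\cdot,t)$ converges to a profile $q^j$, and $\theta(x_n^j)$ converges. Second, for all large $D$, we have $|U|\leq\eta$ on the support of $\theta$ outside the intervals $S_j=[x_n^j-D,x_n^j+D]$.

By Lemmas \ref{noeig} and \ref{spec}(i), (iv), the function $e^{ikx}q^j$ has non-negative energy for every real $k$. This says that the matrix above, computed for $q^j$ with $\theta=1$ and $S=\R$, is positive semidefinite. So we can fix $D$ such that $\sH(S_j)\geq-\eta^2/L$ for large $n$. If $S$ is disjoint from all $S_j$, then $\sH(S)\geq-\eta^2\int\theta\rho\geq-C\eta^2$.

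If the endpoints of $I_s$ avoid all $S_j$, it follows that $\sH(I_s)\geq-C\eta^2$, and hence $\det\sH(I_s)\geq-C\eta^2\|\sH(I_s)\|$. Moreover, $\ell^{-1}\int\|\sH(I_s)\|\,ds\leq C$. The remaining values of $s$ have measure at most $4DL$, and they contribute $O(DL/\ell)=o(1)$. Since $\eta$ is arbitrary, \eqref{det} follows.

Now average \eqref{mor} over $[t-1/\ve,t]$. The left side becomes $O(\ve\ell)$. So the average of the double integral tends to zero, uniformly in $t$ and $x_0$. Since $U_x$ is bounded, this integral is at least $C^{-1}\sup|U|^8$, the supremum being over $|x-x_0|\leq1/(2\ve)$. By \eqref{bd}, the time average of $\int\rho^2$ over this window tends to zero uniformly. Summing over windows with the weight $\vp$ proves the lemma.
\end{proof}

\subsection{The uniform bounds: putting it together}
\begin{proof}[Proof of Proposition \ref{core}]
We first show that $\sup|U_n|\to0$ for every sequence as above. Put
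$$
\ck_n(R)=\sup_{t\leq0,\,x_0\in\R}\ \ve\int_{t-1/\ve}^t\int\vp\,|U_x|^2\,dx\,dt'.
$$
Fix $R$. By \eqref{en} and Lemma \ref{window},
$$
\frac d{dt}\int\vp e+2\ve\int\vp e\leq C\ve R^{-1/2}\Big(\int\vp|U_x|^2\Big)^{1/2}+2\ve\int\vp\rho^2+o(\ve),
$$
where $C$ does not depend on $R$. Integrate from $-\infty$, splitting the time axis into intervals of length $1/\ve$. By Lemma \ref{disp},
$$
\int\vp e\leq CR^{-1/2}\ck_n(R)^{1/2}+o(1)
$$
at all times. Averaging in time and using Lemma \ref{disp} again, we get the same bound for $\ck_n(R)$. Thus $\limsup_n\ck_n(R)\leq C/R$. Since $\ck_n(1)\leq\ck_n(R)$ for every $R$, we conclude that $\ck_n(1)\to0$.

Next, let $0<\de<1/2$ and $\theta=\theta_0(\ve(x-x_0)/\de)$. By \eqref{mass} and $2|U||f|\leq\ve\rho+|f|^2/\ve$,
$$
\frac d{dt}\int\theta\rho+\ve\int\theta\rho\leq4B_0^2\de\ve+\frac{C\ve}\de\Big(\int_{|x-x_0|\leq1/\ve}|U_x|^2\Big)^{1/2}.
$$
Hence $\int\theta\rho\leq4B_0^2\de+C\de^{-1}\ck_n(1)^{1/2}$. Let $n\to\infty$ and then $\de\to0$. The mass in unit intervals tends to zero uniformly, and so $\sup|U_n|\to0$.

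Suppose now that admissible solutions $u_n$ of \eqref{gen} had $N_n=\sup|u_n|\to\infty$. Rescaling with $N=N_n$ would give $\ve_n\to0$ and $\sup|U_n|=1$, which is impossible. So all admissible solutions obey a common bound $|u|\leq N_0$, with $N_0\geq1$. Lemma \ref{window}, applied with $N=N_0$, and the Sobolev inequality give the moderate sequence $(K_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Every point of $\ca_T$ is the value at $t=0$ of a complete trajectory $u$, which is bounded in every $H^m_{per}$. The function $e^{i\om t}u$ is an admissible solution of \eqref{gen} with $f=ihe^{i\om t}$. Apply Proposition \ref{core} with $B_0=h$ and $B_k=0$ for $k\geq1$. The last statement holds because $\ca_T$ attracts in $H^1_{per}\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $u_0$ be the initial data. Let $u^n$ be the $4n$-periodic solution whose data equal $\theta_0(x/n)u_0$ on $[-2n,2n]$. These data are moderate, uniformly in $n$. Extend $e^{i\om t}u^n$ to $t<0$ by its initial value. The extension solves \eqref{gen} with a force that is moderate, uniformly in $n$.

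Proposition \ref{core}, applied on $(-\infty,t_1]$ for any $t_1>0$, bounds the derivatives of $u^n$ by a moderate sequence independent of $n$ and $t_1$. A subsequence converges to a solution $u$ that is moderate on $\R\times[0,\infty)$.

If $t_j\to\infty$ and $x_j\in\R$, a subsequence of $u(x_j+\cdot,t_j+\cdot)$ converges to a moderate solution of \eqref{LL} on $\R^2$. As in the previous proof, this limit obeys the bounds $K_k(\al,h)$. This gives the statement about $\limsup$.

Finally, let $w$ be the difference of two solutions with the same data, and put $m_R=\int\theta_0(x/R)^2|w|^2dx$. On a finite time interval, $\dot m_R\leq Cm_R+C/R$. So $m_R=O(1/R)$, and $w=0$.
\end{proof}

\section{The dimension of the attractor}

We prove Theorem \ref{t2}. We combine Theorem \ref{t1} with Ghidaglia's time-dependent quadratic form \cite{Gh} and Ladyzhenskaya's covering argument \cite{La}. No constant below depends on $T$.

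The difference $w=u-\tilde u$ of two trajectories in $\ca_T$ solves
$$
w_t=i(w_{xx}+V_1w+V_2\bar w)-\al w,\qquad V_1=2\si(|u|^2+|\tilde u|^2)-\om,\quad V_2=2\si u\tilde u.
$$
By Theorem \ref{t1} and \eqref{LL}, $V_1$, $V_2$ and their time derivatives are bounded. Hence $\|w(t)\|_{L^2}\leq e^{Ct}\|w(0)\|_{L^2}$, and
$$
\mathcal Q=\int|w_x|^2-V_1|w|^2-\Re(V_2\bar w^2)\qquad\text{satisfies}\qquad|\dot{\mathcal Q}+2\al\mathcal Q|\leq C\|w\|_{L^2}^2.
$$
It follows that $\|w(t)\|_{H^1}\leq e^{-\al t}\|w(0)\|_{H^1}+Ce^{Ct}\|w(0)\|_{L^2}$.

Let $P_N$ be the projection onto the wave numbers $|\xi|\leq N$. Then $\|w\|_{L^2}\leq\|P_Nw\|_{L^2}+N^{-1}\|w\|_{H^1}$. Choosing first $t_1$ and then $N$ large, we get
$$
\|w(t_1)\|_{H^1}\leq\tfrac18\|w(0)\|_{H^1}+C_1\|P_Nw(0)\|_{L^2}.
$$
The real rank $d$ of $P_N$ is at most $C(1+T)$. A subset of $\ca_T$ of diameter at most $\de$ splits into at most $C_2^d$ pieces whose projections have $L^2$ diameter at most $\de/(8C_1)$. After time $t_1$, each piece has diameter at most $\de/4$. Since $\ca_T$ is invariant, it is covered by $C_2^{jd}$ sets of diameter at most $4^{-j}\operatorname{diam}\ca_T$, for every $j$. Therefore $\dim\ca_T\leq d\log C_2/\log4$.

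If $c$ is modulationally unstable, its unstable wave numbers contain an interval. For large $T$, at least $T/C$ of them lie in $(\pi/T)\mathbf Z$. The local unstable manifold of $c$ has at least this dimension, and it is contained in $\ca_T$. This completes the proof.

\section{Stability analysis for the constant state}

We prove Theorem \ref{t4}. Write $u=e^{i\arg c}(r+v)$, $v=v_1+iv_2$ and $M=\int_{-T}^T|v|^2$. We compute with smooth solutions. The resulting estimates extend to $H^1$ by continuous dependence.

\subsection{Anomalous dispersion}
Let $\si=1$. Since $\om-4r^2=2\nu^2$,
$$
v_t=i(v_{xx}+2|v|^2v)-2i\nu^2v+g_1+g_2,\qquad g_1=-\al v+2ir^2\bar v,\quad g_2=2ir(2|v|^2+v^2).
$$
Consequently,
\begin{equation}\label{Mdot}
\dot M\leq(-2\al+4r^2)M+4r\int|v|^2v_2.
\end{equation}
The mass does not control the cubic term. We show that this term is a time derivative, up to terms that the mass does control.

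Let $\Psi$ be the transfer matrix of $v$ at $\ze=0$. It is unitary, so $b=\Psi_{12}$ satisfies $|b|\leq1$. Put $w(s)=\nu^2e^{-\nu s}$, so that $\int_0^\infty w=\nu$, $\int_0^\infty sw=1$ and $\int_0^\infty s^2w=2/\nu$. Define
$$
\cb(v)=\int_{-T}^T\int_y^\infty w(x-y)\Big(b(x,y)-\int_y^xv\Big)dx\,dy=\int_0^\infty w(s)\hat b(s)\,ds-\int_{-T}^Tv,
$$
where $\hat b(s)=\int_{-T}^Tb(y+s,y)\,dy$.

The variation of $b(x,y)-\int_y^xv$ in a direction $g$ is the $(1,2)$ entry of
$$
\int_y^x\big[\Psi(x,z)G(z)\Psi(z,y)-G(z)\big]dz.
$$
By unitarity, the integrand has norm at most $|g(z)|\min(2,\int_y^x|v|)$. With the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{dB}
|d\cb(v)[g_1]|\leq\frac2\nu(\al+2r^2)M,\qquad|d\cb(v)[g_2]|\leq12rM,\qquad|\cb(v)|\leq\frac M\nu.
\end{equation}
The last bound comes from $\cb(v)=\int_0^1d\cb(sv)[v]\,ds$.

Along the vector field $i(v_{xx}+2|v|^2v)$, formula \eqref{Psit} becomes
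$$
b_t=i\big(b_{xx}+b_{yy}+2(|v(x)|^2+|v(y)|^2)b\big).
$$
Integrated over a period at fixed $s=x-y$, the term $b_{xx}+b_{yy}$ gives $2\hat b''(s)$. Since $\hat b(0)=0$ and $\hat b'(0)=\int v$, we have $\int_0^\infty w\hat b''=\nu^2\cb$. So this vector field changes $\cb$ at the rate
$$
2i\nu^2\cb-2i\int|v|^2v+\mathcal R,\qquad\mathcal R=2i\iint w(x-y)\big(|v(x)|^2+|v(y)|^2\big)b\,dx\,dy,
$$
and $|\mathcal R|\leq4\nu M$. The rotation $-2i\nu^2v$ changes $\cb$ at the rate $-2i\nu^2\cb$, which cancels the first term. Therefore,
$$
\Re\dot\cb=2\int|v|^2v_2+\Re\big(\mathcal R+d\cb(v)[g_1+g_2]\big).
$$

Put $\cv=M-2r\Re\cb$. The cubic term of \eqref{Mdot} cancels in $\dot\cv$, and \eqref{dB} gives
$$
\dot\cv\leq-2\gamma M,\qquad|\cv-M|\leq\frac{2r}\nu M.
$$
If $\gamma>0$, then $\al>2r\al/\nu$, that is, $2r<\nu$. Hence $0\leq\cv\leq2M$ and $\dot\cv\leq-\gamma\cv$. This proves (a).

\subsection{Normal dispersion}
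Let $\si=-1$. A second constant solution obviously prevents global convergence. So assume that $c$ is the only one, and put $\varrho=2r^2$. The other two roots of \eqref{cubic} solve
$$
y^2+(\varrho+2\om)y+(\varrho+\om)^2+\al^2=0.
$$
The discriminant is $-\Lambda$, where $\Lambda=3\varrho^2+4\om\varrho+4\al^2$. Thus $\Lambda>0$, except at a triple root, where $\Lambda=0$.

With $n=2rv_1+|v|^2$, the equation reads
$$
v_t=-i\big(-v_{xx}+(\om+2r^2)v+2n(r+v)\big)-\al v.
$$
Put $\Omega=\om+2r^2+\al^2/r^2$, which is positive because $\Lambda\geq0$, and
$$
\cv=\frac12\int|v_x|^2+\Omega|v|^2+n^2.
$$
Differentiating, we find
$$
\dot\cv=-\al\int\big(|v_x|^2+Z\big),\qquad Z=\Omega|v|^2+2n\Big(rv_1+|v|^2+\frac\al rv_2\Big).
$$
For $v=se^{i\beta}$,
\begin{align*}
\frac Z{s^2}&=\Omega+2(s+2r\cos\beta)\Big(s+r\cos\beta+\frac\al r\sin\beta\Big)\\
&\geq\Omega-\frac12\Big(r\cos\beta-\frac\al r\sin\beta\Big)^2\geq\Omega-\frac12\Big(r^2+\frac{\al^2}{r^2}\Big)=\frac\Lambda{4\varrho}.
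\end{align*}
If $\Lambda>0$, then $Z$ and $\Omega|v|^2+n^2$ are both comparable to $|v|^2+|v|^4$. So $\cv$ decays exponentially, at a rate independent of $T$, and it controls $\|v\|_{H^1}^2$.

If $\Lambda=0$, then $Z\geq0$, and the equality cases above show that $Z$ vanishes at only finitely many values of $v$. Orbits are precompact in $H^1_{per}$. By LaSalle's principle, every $\omega$-limit set consists of constant solutions, so it equals $\{c\}$. This proves (b).

\appendix
\section{Weighted estimates for monomials}

The point of the next lemma is that its constants form a moderate sequence. The notation is that of Section 3.2.

\begin{lemma}\label{multi}
Let $|U|\leq1$ and $0\leq l\leq k$. Let $\mathsf m$ be a monomial in $U$, $\bar U$ and their derivatives, with at least $2$ and at most $2k+4$ factors. Let $|\p_x^j\chi|\leq\vp$ for $j\leq2k+2$.
\begin{itemize}
\item[(i)] If $\mathsf m$ has order at most $2l$, then $|\int\chi\mathsf m|\leq C_kE_l$.
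\item[(ii)] If $\mathsf m$ is quadratic, of order at most $2l+1$, then $|\int\chi\mathsf m|\leq C_k(E_lE_{l+1})^{1/2}$.
\end{itemize}
The moderate sequence $C_k$ is absolute.
\end{lemma}

\begin{proof}
In case (ii), integrate by parts until the two factors carry at most $l$ and $l+1$ derivatives, and apply the Cauchy-Schwarz inequality.

Case (i) is trivial for $l=0$. For $l\geq1$, integrate by parts at most $l$ times, until each factor carries $j_i\leq l$ derivatives. This produces at most $(2k+5)^k$ terms, each with $\sum j_i\leq2l$.

Let $g\in C_c^\infty$ with $|g|\leq1$, and put $a_j=\|g^{(j)}\|_{L^{2l/j}}$. Integration by parts and H\"older's inequality give $a_j^2\leq2l\,a_{j-1}a_{j+1}$ for $1\leq j<l$. So $(2l)^{j^2/2}a_j$ is log-convex in $j$, and $a_j\leq(2l)^{l^2/2}a_l^{j/l}$. Interpolating with $L^2$, we get
$$
\|g^{(j)}\|_{L^p}\leq(2l)^{l^2/2}\|g\|_{H^l}^{2/p},\qquad2\leq p\leq2l/j.
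$$
There are at least two factors and $\sum j_i\leq2l$, so we can choose $p_i\in[2,2l/j_i]$ with $\sum1/p_i=1$. Taking $g=\theta_0(\cdot-y)U$, we obtain
$$
\int_{|x-y|\leq1}\prod_i|\p_x^{j_i}U|\,dx\leq C_k\|U\|_{H^l(y-2,y+2)}^2.
$$
Multiply by $\vp(y)$ and integrate in $y$. Since $\ve/R\leq1$, the weight varies by a bounded factor on intervals of length $4$, and (i) follows.
\end{proof}

\end{document}
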